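# The typical number of metastable states on random thin graphs of odd connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the number $N_{MS}$ of metastable states in a typical sample of the $\pm J$ spin glass on a random thin graph, for every odd connectivity $c\ge3$. Dean calculated the growth rate $\Sigma_c$ of the mean of $N_{MS}$, which gives only an upper bound for a typical sample. We prove that $N_{MS}e^{-N\Sigma_c}$ converges in law to an explicit, strictly positive random variable built from the short frustrated and unfrustrated cycles of the graph. Thus $\log N_{MS}=N\Sigma_c+O(1)$, and the quenched and annealed complexities are equal. A corresponding limit law holds for the states of zero magnetisation with any bias of the couplings, including the ferromagnet and the antiferromagnet. In particular almost every regular graph of odd degree has exponentially many internal and external bisections.

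## 1 Introduction

Counting the configurations that are stable against single spin flips is one of the oldest ways of probing a glassy landscape [1, 2]. The mean of this number is usually accessible. Its value in a typical sample is much harder to obtain, because the mean may be carried by rare samples.

For the $\pm J$ spin glass on thin graphs, that is random $c$-regular graphs, the mean was computed by Dean [3]. Lefèvre and Dean found the same growth rate for the ferromagnet [4]. Quenched averages at finite connectivity were then studied by the replica [5] and cavity [6] methods. For $c=3$ the cavity data of [6] lie on the annealed curve above the energy $-15/14$, a range containing the most numerous states. Behrens, Arpino, Kivva and Zdeborová [7] conjectured that belief propagation gives the true entropy of the stable states of the ferromagnet and antiferromagnet, and asked for a proof.

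On the rigorous side, annealed counts are known for totally connected models [8, 9]. Building on [10], Dandi, Gamarnik and Zdeborová [11] applied the second moment method in the limit of large connectivity. They allow a small fraction of unstable spins and use numerically checked assumptions. Minzer, Sah and Sawhney [12] proved that exactly stable bisections exist in dense random graphs. Neither work gives the typical count at fixed $c$.

In graph theory a non-uniform metastable state of the ferromagnet is called an internal partition. Almost every $c$-regular graph was known to have one for even $c$ [13] and for $c=3,5$ (see [14, 15], and [16] for the present status). To our knowledge the odd values $c\ge7$ were open.

Here we obtain the limit law of the number of metastable states for all odd $c\ge3$. These are the connectivities at which no spin can be marginal. Even $c$ is not treated.

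We use the second moment method with small subgraph conditioning [17, 18]. Expressing moments through norms is an idea from [19], multiplicativity of the norm for non-negative tensors appears in [20], and determinant formulae like that of Section 5 appear in [21]. The new step is a global bound on the second moment for all odd $c$ at once, obtained from a differential inequality in the overlap. All decimal constants below are bounds on elementary expressions.

## 2 Basic formalism

Let $c=2b+1$, $n=c-1$, and let $N$ be even. On a uniformly random simple $c$-regular graph take
$$H=-\sum_{(ij)}J_{ij}S_iS_j ,$$
where the $J_{ij}=\pm1$ are independent with law $w(J)=(1+\rho J)/2$ and $\rho\in[-1,1]$. The spin glass of [3] is $\rho=0$. A state is metastable if $\sum_jJ_{ij}S_iS_j>0$ for all $i$. We write $N_{MS}$ for the number of such states and $N_0$ for the number with $\sum_iS_i=0$.

### One replica

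Put
$$P(u)=\sum_{j\le b}\binom cj u_+^{c-j}u_-^j,\qquad \kappa=\max_{\|u\|=1}P(u),\qquad \Sigma_c=\log\big(2^{1-c/2}\kappa\big).$$
This $\Sigma_c$ is the annealed complexity of [3]. With $u\propto(1+z,1-z)$ and $\pi_j=4^{-j}\binom{2j}{j}$,
$$e^{\Sigma_c}=\max_z\frac{2F(z)}{(1+z^2)^{c/2}},\qquad F(z)=\frac12+\frac{c\pi_b}2\int_0^z(1-y^2)^b\,dy. \tag{1}$$
The maximiser $z_*$ is the unique solution in $(0,1)$ of
$$(1-z^2)^b=\frac m2\Big(\frac1{\pi_b}+c\int_0^z(1-y^2)^b\,dy\Big),\qquad m=\frac{2z}{1+z^2}. \tag{2}$$
From now on $m$ is evaluated at $z_*$. Let $u^*$ be the maximising unit vector and $e^{\lambda_*}=u^*_+/u^*_-$, so that $m=\tanh\lambda_*$. Define
$$s=\sqrt{1-m^2},\qquad a=\frac1s-1,\qquad \ell=\frac{cm^2}2 .$$
The stationarity condition can also be written
$$1-e^{-\lambda_*}=h(\lambda_*),\qquad h(\lambda)=\Pr(X=b\mid X\le b). \tag{3}$$
Here $X$ counts the minus signs among $n$ independent signs with odds $e^\lambda$ in favour of plus. The function $h$ is decreasing.

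Let $\theta,\bar\theta$ be the roots of $\theta^2-m(1+a)\theta+a=0$, and set
$$\Lambda_{k\pm}=\frac{n^k(1\pm\rho^k)}{4k},\qquad \delta_{k\pm}=(-a)^k\pm(\theta^k+\bar\theta^k).$$
With independent Poisson variables $X_{k\pm}$ of means $\Lambda_{k\pm}$, put
$$W=\prod_{k\ge3}\prod_\pm(1+\delta_{k\pm})^{X_{k\pm}}e^{-\Lambda_{k\pm}\delta_{k\pm}} .$$

**Theorem.** *Let $c\ge3$ be odd and $\rho\in[-1,1]$. Then $0<W<\infty$ almost surely, $\langle N_0\rangle$ is asymptotic to a positive constant times $N^{-1/2}e^{N\Sigma_c}$, and $N_0/\langle N_0\rangle\to W$ in law. For $\rho=0$ one also has $\langle N_{MS}\rangle\sim C_ce^{N\Sigma_c}$ and*
$$N_{MS}\,e^{-N\Sigma_c}\to C_cW\ \text{ in law},\qquad C_c=\frac{e^{na/2-n^2a^2/4}}{\sqrt{1+na}}. \tag{4}$$

### The moments

Until the end of Section 5 we use the configuration model, in which the $cN$ half-edges are paired uniformly and a loop counts twice in the local field.

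Take $r=1$ or $2$ replicas. The half-edge at $i$ of an edge $(ij)$ receives the label $\sigma=(J,S,x)$, where $S$ lists the $r$ spins at $i$ and $x$ lists the $r$ values of $J_{ij}S_iS_j$. Its partner then has the label $\bar\sigma=(J,JSx,x)$. A *star* is a list of $c$ labels with a common $S$, in which the $x$ of each replica have a positive sum. If $\rho=\pm1$ the unused value of $J$ is dropped.

Let $\nu(\sigma)=w(J)\prod\frac12(u^*_x)^2$, the product being over replicas. Give a star the probability $e^{-r\Sigma_c}\prod\sqrt{\nu(\sigma)w(J)}$, the product being over its labels. This law is normalised, and by stationarity each of its labels has law $\nu$.

For a vector $\mathbf n$ of label counts, let $P_s$, $P_h$ and $P_e$ be its probabilities under three samplings: $N$ independent stars, $cN$ independent labels of law $\nu$, and $cN/2$ independent pairs $(\sigma,\bar\sigma)$ with $\sigma$ of law $\nu$. Then
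$$\langle N_0^r\rangle=e^{rN\Sigma_c}\sum_{\mathbf n}\frac{P_e(\mathbf n)P_s(\mathbf n)}{P_h(\mathbf n)}, \tag{5}$$
where the sum is over counts with zero magnetisation in each replica.

To see this, let $\mathcal A$ be the number of assignments of stars with counts $\mathbf n$, let $\mathcal B$ be the multinomial coefficient, and let $q$ be the probability that the pairing matches each $\sigma$ with a $\bar\sigma$. The contribution to the left side is $\mathcal Aq\prod w^{n_\sigma/2}$. On the right, $P_s=\mathcal Ae^{-rN\Sigma_c}\prod(\nu w)^{n_\sigma/2}$, $P_h=\mathcal B\prod\nu^{n_\sigma}$ and $P_e=\mathcal Bq\prod\nu^{n_\sigma/2}$.

By Stirling's formula the contribution of $\mathbf n=cN\nu'$ is at most a polynomial in $N$ times $e^{N\Phi}$, where
$$\Phi(\nu')=\max\mathcal H(\text{star})-\frac c2\mathcal H(\nu')+\frac c2\sum\nu'\log w .$$
Here $\mathcal H$ is the entropy, and the maximum is over star laws with label frequencies $\nu'$. The couplings of a star have conditional entropy at most $c\,\mathcal H(J\mid S,x)$. The terms involving $J$ are therefore bounded by minus a relative entropy, and
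$$\Phi\le\Big(1-\frac c2\Big)\mathcal H(S)+\Big[\mathcal H(\text{list of the }x\mid S)-\frac c2\mathcal H(x\mid S)\Big]. \tag{6}$$
Equality requires $J$ to have law $w$, independently of $(S,x)$.

For $r=1$, Gibbs' inequality bounds the bracket at each $S$ by $\log P\big(\sqrt{\nu'(\cdot\mid S)}\big)\le\log\kappa$. Hence $\Phi\le\Sigma_c$, with equality only at $\nu$.

For $r=2$ call the two bond variables $x,y$. For a non-negative $2\times2$ matrix $u$ and $|Q|<1$ define
$$Z(u)=\sum_{\sum x_j>0,\ \sum y_j>0}\ \prod_{j=1}^cu_{x_jy_j},\qquad \kappa^2e^{L(Q)}=\max\Big\{Z(u):\sum_{x,y}\frac{u_{xy}^2}{1+Qxy}=1\Big\}. \tag{7}$$
Let $Q$ be the overlap of the two replicas, and put
$$\alpha=\frac{1+Q}2,\qquad\beta=\frac{1-Q}2,\qquad D(Q)=\alpha\log(1+Q)+\beta\log(1-Q).$$
Then $\mathcal H(S)=2\log2-D(Q)$.

At a site with $S^1S^2=\tau$, apply Gibbs' inequality with $u_{xy}^2=(1+\tau Qxy)\nu'(x,y\mid S)$. It bounds the bracket in (6) by $2\log\kappa+L(\tau Q)$ minus $c/2$ times the conditional mean of $\log(1+\tau Qxy)$. Now $\tau xy$ is the value of $S^1S^2$ at the other end of the edge, so the overall mean of this logarithm is $D(Q)$. Therefore
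$$\Phi-2\Sigma_c\le\Theta(Q):=\alpha L(Q)+\beta L(-Q)-D(Q).$$
At $Q=\pm1$ one simply has $\Phi\le\Sigma_c$. Sections 3 and 4 show that $\Sigma_c>0$ and that, for some $\eta>0$,
$$\Theta(Q)\le-\eta Q^2\qquad(|Q|<1). \tag{8}$$

### The maximisers of (7)

Every maximiser has positive entries. Indeed $Z>0$ forces $u_{++}>0$, and then all partial derivatives of $Z$ are positive.

Every maximiser is also symmetric. The constraint in $Z$ says that the sum of the $x_j$ over indices with $x_j=y_j$ exceeds the modulus of their sum over the other indices. A sum of independent signs of common bias is most likely to lie in a symmetric interval when the bias is zero. So averaging $u_{+-}$ and $u_{-+}$ does not lower $Z$, while it strictly lowers the norm.

We use Banach's theorem [22]: a symmetric multilinear form on a real Hilbert space has the same norm as the polynomial it defines. Applied to the sum over $y$ at fixed $x$, it gives
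$$Z(u)\le\kappa P(\varrho),\qquad\varrho_x^2=u_{x+}^2+u_{x-}^2. \tag{9}$$
Hence $L(0)=0$. Equality at $Q=0$ forces $\varrho=u^*$, and the term with all $x_j=+$ forces the first row to be parallel to $u^*$. By symmetry the only maximiser at $Q=0$ is $u^*\otimes u^*$.

Write a maximiser as
$$A=u_{++}=\alpha g_+,\qquad B=u_{--}=\alpha g_-,\qquad v=u_{+-}=\beta g_0,\qquad g_\pm=g_0\gamma e^{\pm\lambda},$$
and define
$$G=\gamma^2\cosh2\lambda-1,\qquad R=\sqrt{AB}+v=g_0(\alpha\gamma+\beta),\qquad t=\frac{\sqrt{AB}-v}{R}=\frac{\alpha\gamma-\beta}{\alpha\gamma+\beta}.$$
The normalisation is $g_0^2(1+\alpha G)=1$. As a maximum of smooth functions over a compact set, $L$ is locally Lipschitz. Wherever it is differentiable, the envelope theorem gives
$$L'=\frac c4g_0^2G. \tag{10}$$

Take $n$ pairs $(x_j,y_j)$ with weight $\prod u_{x_jy_j}$. Let $X$ and $Y$ count the minus signs in the two coordinates, and let $T(i,j)$ be the weight of $\{X\le i,\ Y\le j\}$. The Lagrange equations are
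$$\big(T(b,b),\ T(b,b-1),\ T(b-1,b-1)\big)=\tfrac12Z\,(g_+,\ g_0,\ g_-). \tag{11}$$
In particular $g_+\ge g_0\ge g_-$, so $\lambda\ge0$ and $\gamma\le e^\lambda$.

## 3 The example $c=3$

Here $m=3/5$, $\ell=0.54$, $a=1/4$, $\theta=(3+i\sqrt7)/8$ and $\Sigma_3=\frac12\log\frac85$. Equation (11) reads
$$g_+:g_0:g_-=(A^2+4Av+2AB+2v^2):(A^2+2Av):A^2 .$$
With $k=g_+/g_-=A/B$ and $y=g_0/g_->1$, this becomes
$$k-\frac2k=\frac{y^2+2y-1}2,\qquad y-1=\frac{2\beta y}{\alpha k},\qquad G=\frac{k^2+1}{2y^2}-1 .$$

The left side of the first equation increases with $k$. At $k=2y$ it exceeds the right side by $(2-y)(y^2-1)/(2y)$. Thus $y<2$ implies $k<2y$, and then $y>1/\alpha$. It follows that $Q>0$ and $G<1+\alpha^2/2$. For $y>2$ all these inequalities are reversed, and $y=2$ corresponds to $Q=0$.

The function $\alpha+2/(2+\alpha^2)$ equals $25/18$ at $\alpha=1/2$ and has slope greater than $1/2$ on $[0,1]$. Since $L'=\frac34(\alpha+1/G)^{-1}$, we obtain $L'\le0.54/(1+0.18Q)$ for $Q>0$, and the reverse for $Q<0$. Hence $L(Q)\le3\log(1+0.18Q)$ for all $Q$. Using $D(Q)\ge Q^2/2$,
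$$\Theta(Q)\le3Q\operatorname{artanh}(0.18Q)+\tfrac32\log(1-0.0324Q^2)-\tfrac12Q^2\le-0.002\,Q^2 .$$
This proves (8) for $c=3$.

## 4 Metastable states of fixed overlap

Now let $c\ge5$. For $0\le Q<1$ we shall prove
$$L(Q)\le\log\big(1+\ell\Psi(Q)\big),\qquad L(-Q)\le\log(1-\ell Q), \tag{12}$$
where
$$\Psi(Q)=\int_0^Q\frac{1+0.6y^2}{\sqrt{1-y^2}}\,dy=1.3\arcsin Q-0.3\,Q\sqrt{1-Q^2}.$$

### Bounds on the one replica constants

We need
$$0.44\le\ell\le0.54,\qquad\log2-\Sigma_c\le0.495. \tag{13}$$
We use the Wallis inequalities $\pi(j+\frac14)\le\pi_j^{-2}\le\pi(j+\frac13)$.

Suppose $\ell>0.54$. Then $z_*\ge\frac m2(1+\frac{m^2}4)\ge z_0:=\sqrt{0.27/c}\,(1+0.27/c)$, and $0.1196\le bz_0^2\le0.135$. The left side of (2) is at most $e^{-0.1196}<0.888$. Since the integral is at least $z_0(1-bz_0^2/3)$, the right side is at least
$$0.651\sqrt{1-1/(2c)}+0.2578\,(1+0.27/c)\ge0.889 .$$
The last inequality follows from concavity in $1/c\in[0,1/5]$. This contradiction gives $\ell\le0.54$, and so $m^2\le0.216$ and $s\ge0.885$.

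Next, $z_*=m/(1+s)$ gives $cz_*^2\le0.304$. Equation (2) then yields $\sqrt c\,m\ge2(1-0.152)/(1.254+0.552)$, whence $\ell\ge0.44$. Finally, the trial value $z=1/(2\sqrt c)$ in (1) has $F(z)\ge0.691$, so $\log2-\Sigma_c\le\frac18-\log0.691<0.495$.

### An identity for $L'$

The second difference of the three weights in (11) is the weight of $\{X=Y=b\}$. It equals
$$\binom nb\sum_j\binom bj^2(AB)^jv^{2b-2j}=\binom nb\int_0^{2\pi}\big|\sqrt{AB}+ve^{i\phi}\big|^{2b}\frac{d\phi}{2\pi}=\binom nb\pi_bR^np(t),$$
where
$$p(t)=\sum_{j=0}^b\frac{\pi_j\pi_{b-j}}{\pi_b}t^{2j}\ge1,\qquad p(1)=\frac1{\pi_b}.$$
At $Q=0$ we have $\gamma=1$, $t=0$ and $g_0=R=s$. Comparison with this case gives
$$g_0(\gamma\cosh\lambda-1)=(1-s)\,e^{-L}(R/s)^np(t).$$
In particular $\gamma\cosh\lambda>1$ and $G>0$.

Put $\chi=(\gamma^2-1)/G$. Then $\gamma^2\cosh^2\lambda-1=G(1+\chi)/2$, and $-1<\chi\le1$. Multiplying the last display by $g_0(\gamma\cosh\lambda+1)$ and using (10), we find
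$$(1+\chi)\frac{(e^L)'}{\ell}=\Big(\frac Rs\Big)^np(t)\,\frac{g_0(1+\gamma\cosh\lambda)}{1+s}. \tag{14}$$

### Sign information

The maximisers satisfy
$$t\le0\ \Rightarrow\ \gamma\le1,\qquad t\ge0\ \Rightarrow\ \gamma\ge1\text{ and }\lambda\le\lambda_*,\qquad Q>0\ \Rightarrow\ t\ge0. \tag{15}$$

To prove this, normalise the weights to probabilities. Given $X=i$, the variable $Y$ is a sum of independent Bernoulli variables. Raising $i$ by one changes one success probability from $v/(A+v)$ to $B/(B+v)$, and the sum of the others has a log-concave law. So $Y$ increases with $i$ in likelihood ratio order if $t\ge0$, and decreases if $t\le0$. Summing the corresponding $2\times2$ minors of the joint law shows that $T(b,b)T(b-1,b-1)-T(b,b-1)^2$ has the sign of $t$. This gives both statements on $\gamma$.

Let $t\ge0$. Then $\Pr(Y\le j\mid X=i)$ decreases with $i$, and the odds $(A+v)/(B+v)$ of each $x_j$ are at least $e^\lambda$. Hence $\Pr(X=b\mid X\le b,\ Y\le j)\le h(\lambda)$. Taking $j=b$ and $j=b-1$ shows that $g_0/g_+$ and $g_-/g_0$ are both at least $1-h(\lambda)$. Thus $e^{-\lambda}\ge1-h(\lambda)$, and (3) gives $\lambda\le\lambda_*$.

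Finally, $Z(u)=\langle\mathbf f,u^{\otimes c}\mathbf f\rangle$, where $\mathbf f$ is the indicator of a positive sum. At fixed eigenvectors this is a polynomial in the two eigenvalues of $u$ with non-negative coefficients. If $t<0$, the second eigenvalue is negative. Reversing its sign does not lower $Z$, preserves $\sum u_{xy}^2$ and the non-negativity of the entries, and lowers $v$. For $Q>0$ this lowers the norm in (7), which is impossible at a maximiser.

### Positive overlap

We first bound $p$:
$$p(t)\sqrt{1-t^2}\le1+0.6\,t^2,\qquad\text{and for }c=5,\quad p(t)\sqrt{1-t^2}\le1+t^2/3. \tag{16}$$
The ratio $\pi_{b-j}/\pi_b$ decreases with $b$. So the coefficients of $p$ up to $t^{2l}$ sum to at most $1/\pi_l$. Those of $(1+0.6t^2)(1-t^2)^{-1/2}$ sum to $(1+3.2\,l)\pi_l$, which is at least $1/\pi_l$ (for $l\ge1$ by the Wallis inequality). Summation by parts gives the first bound. For $c=5$ we have $p=1+\frac23t^2+t^4$, and the difference of the squares of the two sides is
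$$t^2\big(\tfrac13-t^2+\tfrac{10}9t^4\big)+\tfrac13t^8+t^{10}\ge0 .$$

Now $\operatorname{artanh}t=\operatorname{artanh}Q+\frac12\log\gamma$. The derivative of $\log(1+\epsilon t^2)$ with respect to $\log\gamma$ is therefore $\epsilon t(1-t^2)/(1+\epsilon t^2)$. This is at most $0.2$ for $\epsilon=0.6$, and at most $0.13$ for $\epsilon=1/3$. Also $1-t^2=\gamma(1-Q^2)/(\alpha\gamma+\beta)^2$. For $Q>0$, equations (14) to (16) thus give
$$(1+\chi)\frac{(e^L)'}{\ell\Psi'(Q)}\le f(R)\,\Gamma,\qquad f(R)=\Big(\frac Rs\Big)^n\frac{1+R}{1+s},\qquad\Gamma=\gamma^{-d}\,\frac{1+\gamma\cosh\lambda}{1+\cosh\lambda}, \tag{17}$$
with $d=0.37$ for $c=5$ and $d=0.3$ for $c\ge7$. We have also used $R\cosh\lambda\le1$, which is contained in
$$R^2\le g_0^2(\alpha\gamma^2+\beta)=1-\alpha g_0^2G(1-\chi)\le\cosh^{-2}\lambda. \tag{18}$$
The last inequality holds because $\alpha\gamma^2\ge\beta$.

The function $f$ is increasing and convex in $R^2$, and $f(s)=1$. Moreover
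$$\log f(1)\le-\big(c-\tfrac12\big)\log s\le0.54\Big(1-\frac1{2c}\Big)\Big(1+\frac{0.64}c\Big)<\log1.74 .$$
Hence, for $0\le y\le1$,
$$R^2\le s^2+m^2y\quad\Rightarrow\quad f(R)\le1+0.74\,y. \tag{19}$$

The factor $\Gamma$ increases with $\cosh\lambda$. It is convex in $\upsilon=1-\gamma^{-2}$ and equals $1$ at $\upsilon=0$. We have $\gamma\le e^\lambda\le e^{\lambda_*}$, and $m^2\le1.08/c$ gives the first three columns below. The last two are evaluated with $\gamma$ and $\cosh\lambda$ equal to the bounds in the first two.

| | $e^{\lambda_*}\le$ | $\cosh\lambda_*\le$ | $\sinh2\lambda_*\le$ | $\Gamma\le$ | $\upsilon\ge$ |
|---|---|---|---|---|---|
| $c=5$ | 1.655 | 1.130 | 1.19 | 1.12 | 0.63 |
| $c\ge7$ | 1.515 | 1.088 | 0.93 | 1.12 | 0.56 |

Put $\tau=(\tanh\lambda)/m\in[0,1]$. Then
$$\upsilon=\chi(\cosh2\lambda-\gamma^{-2})\le\chi\sinh2\lambda\le\chi\tau\sinh2\lambda_* .$$
Bounding $\Gamma$ by its chord gives, in both cases,
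$$\Gamma\le1+\chi\tau/4. \tag{20}$$

Let $E=1+\ell\Psi$, and suppose that $L>\log E$ and $L'\ge E'/E$ at some $Q>0$. Then $(e^L)'>\ell\Psi'$. Since $\Psi'$ increases from $1$, we have $(1+Q)\Psi'\ge1+\Psi\ge E$. Thus $(1+Q)L'\ge\ell$, which by (10) means $\alpha g_0^2G\ge m^2$.

By (18), the hypothesis of (19) now holds both for $y=\chi$ and for $y=1-\tau^2$. Together with (20), this gives
$$f(R)\Gamma\le1+0.74\chi+\frac\chi4\,\tau\big(1.74-0.74\tau^2\big)\le1+\chi ,$$
because $\tau(1.74-0.74\tau^2)\le1.03$. Then (17) yields $(e^L)'\le\ell\Psi'$, a contradiction.

So $L-\log E$ has negative derivative almost everywhere on the set where it is positive. As it vanishes at $0$, the first bound in (12) follows.

### Negative overlap

Let $Q=-q<0$.

*Suppose first that a maximiser has $t>0$.* Rescale it so that $u_{xy}^2$ is a probability law. Under this law $x$ and $y$ have a common mean $m'\ge0$ and a positive covariance. The squared norm in (7) is therefore at least $(1+qm'^2)/(1-q^2)$.

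Since $F$ is concave on $[0,1]$, its tangent at $z_*$ and Bernoulli's inequality give
$$F(z)\le F(z_*)\Big(\frac{1+zz_*}{1+z_*^2}\Big)^c,\qquad\text{that is,}\qquad P(\varrho)\le\kappa\langle\varrho,u^*\rangle^c .$$
Put $\zeta=\max(m-m',0)/2$. Then $\langle\varrho,u^*\rangle^2\le1-\zeta^2$, and $\log(1+qm'^2)\ge q(m^2-4m\zeta)-q^2m^4/2$. By (9),
$$\frac{2L}c\le-\zeta^2-q^2-qm^2+4qm\zeta+\frac{q^2m^4}2\le-qm^2-q^2\Big(1-4m^2-\frac{m^4}2\Big).$$
With $c\ge5$ and $\ell\le0.54$ this gives $L\le-\ell q-0.28q^2\le\log(1-\ell q)$.

*It remains to consider points where $e^L>1-\ell q$.* There $t\le0$, so $\gamma\le1$ and $\chi\le0$. We claim that $(e^L)'\ge\ell$.

Suppose not, and put $\omega=1/(1-\ell q)$. Then (10) gives $g_0^2G<2m^2\omega$, and so $\alpha g_0^2G<m^2(1-q)\omega\le m^2$. Hence $g_0\ge s$ and
$$(g_0\gamma\cosh\lambda)^2=1-\alpha g_0^2G+\tfrac12g_0^2G(1+\chi)\ge1-m^2|\chi| .$$
By concavity of the square root, the last factor in (14) is at least $1-|\chi|(1-s)/(1+s)\ge1-0.062|\chi|$.

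For the first factor,
$$\frac Rs\ge\alpha\gamma+\beta=1-\frac{|\chi|\,\alpha G}{1+\gamma}\ge1-|\chi|\,\frac{m^2}{s^2}\,\frac{(1-q)\omega}{1+\gamma}.$$
The final fraction is at most $0.69$. For $q\ge1/2$ its numerator already is. For $q\le1/2$ its numerator is at most $1$, while $G<0.756$ and so $\gamma=\sqrt{1+\chi G}>0.49$.

Since $nm^2/s^2\le1.103$, we get $(R/s)^n\ge1-0.77|\chi|$. As $p\ge1$, the right side of (14) is at least $1-|\chi|=1+\chi$. This gives $(e^L)'\ge\ell$, a contradiction, and the claim follows.

Thus $e^L-(1+\ell Q)$ is non-decreasing on each interval of negative $Q$ where it is positive. It vanishes at $0$, so no such interval exists. This proves the second bound in (12).

### Combining the two bounds

As $\Theta$ is even, take $Q\ge0$. The expression $\alpha\log(1+\ell\Psi)+\beta\log(1-\ell Q)$ increases with $\ell\le1$, so we may put $\ell=0.54$ in it. This gives
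$$\Theta(Q)\le\frac{\alpha\ell(\Psi-Q)}{1+\ell Q}-\int_{\ell Q}^Q\frac{Q-y}{1-y^2}\,dy .$$

For $Q\le0.85$, the increasing functions $(\Psi-Q)/Q^3$ and $\alpha/(1+\ell Q)$ are at most $0.548$ and $0.634$. The first term is then at most $0.1877\,Q^3$. By Jensen's inequality the integral is at least $0.1058\,Q^2/(1-0.48Q^2)$. Since $Q(1-0.48Q^2)\le5/9$, we obtain $\Theta\le-0.001\,Q^2$.

For $Q\ge0.85$, drop the constraint on $y$ in $Z$. The row sums of $u$ form a vector of norm at most $\sqrt2$, so $L(Q)\le\log2-\Sigma_c\le0.495$. Also $L(-Q)\le\log(1-0.44\times0.85)<-0.468$. The function $D(Q)-0.495\alpha+0.468\beta$ exceeds $0.003$ at $Q=0.85$ and increases afterwards. This completes the proof of (8).

## 5 Sample to sample fluctuations

We now know that $\Phi$ has its unique maximum at $\nu$ for $r=1$ and $r=2$. It remains to evaluate (5) near that point.

### The Gaussian integral

Let $M_{xx'}=\partial_x\partial_{x'}P(u^*)/(cn\kappa)$. It satisfies $Mu^*=u^*$, and inspection of $P$ gives
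$$(M_{++}-M_{+-})u_+^*=(M_{+-}-M_{--})u_-^* .$$
These relations fix its second eigenvalue to be $-a$. The matrix $M\,\mathrm{diag}(1,-1)$ then has trace $m(1+a)$ and determinant $a$, so its eigenvalues are $\theta,\bar\theta$. Their discriminant is $a(a-2)<0$, hence $|\theta|^2=a$. Since $\ell\le0.54$ and $s\ge0.8$,
$$na=\frac{nm^2}{s(1+s)}\le\frac34 .$$

On $L^2(\nu)$ let $\Pi$ be induced by $\sigma\mapsto\bar\sigma$, and let $K$ be the conditional expectation from one label of a star to another. Write $L^2(\nu)=L^2(w)\otimes V^{\otimes r}$, where $V$ consists of the functions of $(S,x)$ for one replica.

The operator $K$ averages over $J$, keeps $S$, and acts on each $x$ by a matrix similar to $M$. The operator $\Pi$ fixes $\phi(x)$ and sends $S\phi(x)$ to $JSx\phi(x)$. For a given $J$, their product on $V$ therefore has eigenvalues
$$1,\quad-a,\quad J\theta,\quad J\bar\theta, \tag{21}$$
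with eigenvectors that do not depend on $J$.

The standardised counts $\xi=(\mathbf n-cN\nu)/(\sqrt{cN}\,\nu)$ are orthogonal to the constants. Their covariances under $P_h$, $P_s$ and $P_e$ are $I$, $I+nK$ and $I+\Pi$. The Hessian of $\Phi$ at $\nu$ is thus a negative multiple of $(I+nK)^{-1}-\frac12I$, restricted to $\Pi$-invariant directions of zero magnetisation.

This Hessian is negative definite. It is negative semidefinite, and by (8) a null vector must leave $Q$ unchanged. Such a vector is orthogonal to all functions of $S$. On that subspace the eigenvalues of $K$ lie in $\{0,-a,a^2\}$, so $(I+nK)^{-1}>\frac12I$.

Laplace's method therefore applies to (5), with domination near $\nu$ supplied by the local limit theorem for exponentially tilted stars. Changing one label of a star with all $x=+$, at fixed $S$, gives another star. So the only lattice restriction on $P_s$ is that the number of half-edges with each value of $S$ be a multiple of $c$. On that lattice,
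$$\frac{P_s}{P_h}\sim c^{2^r-1}\det(I+nK)^{-1/2}\exp\Big(\tfrac12\big\langle\xi,\ [I-(I+nK)^{-1}]\,\xi\big\rangle\Big).$$

For $r=1$ the restriction follows from zero magnetisation. For $r=2$ one congruence remains, and under $P_e$ it has limiting probability $1/c$, independently of $\xi$. Indeed, consider the numbers of half-edges with $S^1=+$, with $S^2=+$ and with both. One edge can contribute $(0,0,0)$, $(1,0,0)$, $(0,1,0)$ or $(1,1,1)$, and these generate $\mathbb Z^3$. The net lattice factor is thus $c^r$. The case $r=1$ gives the stated order of $\langle N_0\rangle$.

Let $V_0$ be the complement of the constants in $V$. For $r=2$ the Gaussian integral factorises over four subspaces invariant under $K$ and $\Pi$:

- The centred functions of $J$ alone contribute $1$, since $K$ vanishes on them.
- Each of the two copies of $L^2(w)\otimes V_0$ carries one magnetisation constraint and reproduces the factor for $r=1$.
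- The space $L^2(w)\otimes V_0\otimes V_0$ is unconstrained and contributes
$$\det(I+nK)^{-1/2}\det\big(I-(I+\Pi)[I-(I+nK)^{-1}]\big)^{-1/2}=\det(I-n\Pi K)^{-1/2}.$$

By (21), the non-zero eigenvalues of $\Pi K$ on the last space are the averages over $J$ of the products of two of $-a,J\theta,J\bar\theta$. With $\tau_k=\theta^k+\bar\theta^k$, we find
$$\frac{\langle N_0^2\rangle}{\langle N_0\rangle^2}\to\exp\sum_{k\ge1}\frac{n^k}{2k}\big(a^{2k}+2(-\rho a)^k\tau_k+\tau_k^2\big)=\exp\sum_{k\ge1}\sum_\pm\Lambda_{k\pm}\delta_{k\pm}^2. \tag{22}$$
The series converges because $na<1$.

### Conditioning on the short cycles

We use the following theorem of Janson [18, Theorem 1]. Let $Y\ge0$ and the counts $X_i$ depend on $N$. Suppose that:

1. the $X_i$ converge jointly to independent Poisson variables of means $\Lambda_i$;
2. under the law reweighted by $Y/\langle Y\rangle$, they converge to independent Poisson variables of means $\Lambda_i(1+\delta_i)$;
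3. $\langle Y^2\rangle/\langle Y\rangle^2\to\exp\sum\Lambda_i\delta_i^2<\infty$.

Then $Y/\langle Y\rangle$ converges in law, jointly with the $X_i$, to $\prod(1+\delta_i)^{X_i}e^{-\Lambda_i\delta_i}$. The limit is almost surely positive outside the event that some $X_i>0$ with $\delta_i=-1$. In condition 3 an upper bound suffices, since conditions 1 and 2 imply the lower bound by Jensen's inequality.

Take $Y=N_0$, and let $X_{k\pm}$ count the cycles of length $k$ whose couplings have product $\pm1$. Condition 1 is the standard Poisson limit for cycles in the configuration model, with independent signs. Condition 3 is (22).

For condition 2, sample the graph together with one metastable state. By the estimates above the label frequencies concentrate on $\nu$. Given the counts, the stars are independent stars conditioned on those counts, so their frequencies concentrate on the star law. Both statements hold up to exponentially small probabilities. Given the stars, the pairing is uniform among those that match each $\sigma$ with a $\bar\sigma$.

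A cycle of length $k$ is formed by choosing $k$ stars with an ordered pair of half-edges in each. There are asymptotically $(Ncn)^k/(2k)$ choices. Each compatible link is present with probability asymptotic to $1/(cN\nu(\sigma))$. Summing over the labels gives a trace. By (21), the mean number of cycles with coupling product $\pm1$ tends to
$$\frac{n^k}{2k}\,\frac{1\pm\rho^k}2\,\big(1+(-a)^k\pm\tau_k\big)=\Lambda_{k\pm}(1+\delta_{k\pm}).$$
The same count factorises over disjoint cycles, and overlapping cycles contribute $O(1/N)$. The factorial moments therefore converge, which proves condition 2.

The number $1+\delta_{k\pm}$ is twice the sum of $\prod M_{x_jx_{j+1}}$ over cyclic sign sequences with product $\pm1$. For $k\ge3$ it is positive, because $M_{++}$ and $M_{+-}$ are. Passing to simple graphs means conditioning on the absence of cycles of lengths $1$ and $2$. This multiplies the mean by $\exp(-\sum_{k\le2,\pm}\Lambda_{k\pm}\delta_{k\pm})$ and leaves the limit $W>0$.

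### All the states of the spin glass

Let $\rho=0$. The gauge transformations $J_{ij}\to\epsilon_i\epsilon_jJ_{ij}$ preserve the law of the sample, $N_{MS}$ and every $X_{k\pm}$. The average of $N_0$ over these transformations is $2^{-N}\binom N{N/2}N_{MS}$. Hence $N_{MS}$ satisfies condition 2 with the same $\delta_{k\pm}$. By Jensen's inequality its normalised second moment is at most that of $N_0$. Therefore $N_{MS}/\langle N_{MS}\rangle\to W$.

Gauge invariance also shows that $\langle N_{MS}\rangle$ is $2^N$ times the probability that the all plus state is metastable. Apply (5) with the single label $x=J$, for which $\Pi=I$ and $K=-a$ on centred functions. In the configuration model this gives $\langle N_{MS}\rangle\sim(1+na)^{-1/2}e^{N\Sigma_c}$. Passing to simple graphs multiplies it by $e^{na/2-n^2a^2/4}$. This gives (4) and completes the proof of the theorem.

## 6 Conclusion

For every odd $c\ge3$ the annealed complexity of [3] is the complexity of a typical sample. Since $1\le N_{MS}\le2^N$, the theorem implies
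$$\lim_{N\to\infty}\frac{\langle\log N_{MS}\rangle}N=\Sigma_c .$$
The fluctuations of $\log N_{MS}$ stay of order one and are accounted for entirely by the short cycles. For cubic graphs, for example,
$$(5/8)^{N/2}N_{MS}\to\sqrt{2/3}\;e^{3/16}\,W\quad\text{in law}.$$

Taking $\rho=1$ and $\rho=-1$, a random $c$-regular graph has of order $N^{-1/2}e^{N\Sigma_c}$ internal bisections and the same order of external bisections, with $\Sigma_c>0.198$. This proves the entropy conjectured in [7] for bisections at the simple majority threshold and odd degree. Together with [13], it shows that almost every $c$-regular graph has an internal partition for each $c\ge3$.

For even $c$, marginal spins add a factor $e^{\lambda_*-\lambda}$ to (14) and odd powers of $t$ to $p(t)$. We have not carried the estimates through in that case. The typical number of states at low fixed energy, where replica symmetry is expected to break [6], also remains open.

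## References

[1] F. Tanaka and S. F. Edwards, J. Phys. F **10**, 2769 (1980).

[2] A. J. Bray and M. A. Moore, J. Phys. C **13**, L469 (1980).

[3] D. S. Dean, *Metastable states of spin glasses on random thin graphs*, Eur. Phys. J. B **15**, 493 (2000), cond-mat/9912240.

[4] A. Lefèvre and D. S. Dean, *Metastable states of a ferromagnet on random thin graphs*, cond-mat/0011265.

[5] J. Berg and M. Sellitto, *Metastable configurations of spin models on random graphs*, cond-mat/0108247.

[6] A. Pagnani, G. Parisi and M. Ratiéville, *Metastable configurations on the Bethe lattice*, cond-mat/0210305.

[7] F. Behrens, G. Arpino, Y. Kivva and L. Zdeborová, *(Dis)assortative partitions on random regular graphs*, arXiv:2202.10379.

[8] L. Addario-Berry, L. Devroye, G. Lugosi and R. I. Oliveira, *Local optima of the Sherrington–Kirkpatrick Hamiltonian*, J. Math. Phys. **60**, 043301 (2019).

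[9] B. McKenna and Q. Wu, *A simple approach to the complexity of mean field Ising spin glasses*, arXiv:2611.08374.

[10] D. Gamarnik and Q. Li, *On the max-cut of sparse random graphs*, Random Struct. Alg. **52**, 219 (2018).

[11] Y. Dandi, D. Gamarnik and L. Zdeborová, *Maximally-stable local optima in random graphs and spin glasses*, arXiv:2305.03591.

[12] D. Minzer, A. Sah and M. Sawhney, *On perfectly friendly bisections of random graphs*, arXiv:2305.03543.

[13] N. Linial and S. Louis, *Asymptotically almost every $2r$-regular graph has an internal partition*, arXiv:1708.04162.

[14] E. Csóka, P. T. Fekete, Z. L. Nagy and L. Szemerédi, *Bisection width, max-cut and internal partitions of 5-regular graphs*, arXiv:2509.08531.

[15] S. Lin and Q. Zeng, *Internal partitions of 5-regular and 8-regular graphs*, arXiv:2610.19014.

[16] D. Shapko, E. Yurov, D. Iarochkin, A. Mamleev and A. Solganik, *Regular graphs without internal partitions or external bisections*, arXiv:2612.27709.

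[17] R. W. Robinson and N. C. Wormald, *Almost all regular graphs are Hamiltonian*, Random Struct. Alg. **5**, 363 (1994).

[18] S. Janson, *Random regular graphs: asymptotic distributions and contiguity*, Combin. Probab. Comput. **4**, 369 (1995).

[19] A. Galanis, D. Štefankovič and E. Vigoda, *Inapproximability for antiferromagnetic spin systems in the tree nonuniqueness region*, J. ACM **62**, 50 (2015).

[20] H. Zhu, L. Chen and M. Hayashi, *Additivity and non-additivity of multipartite entanglement measures*, New J. Phys. **12**, 083002 (2010).

[21] R. Mori and T. Tanaka, *Central approximation in statistical physics and information theory*, Proc. IEEE ISIT (2012).

[22] S. Banach, *Über homogene Polynome in $(L^2)$*, Studia Math. **7**, 36 (1938).
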